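\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,textwidth=5.45in,textheight=8.4in,centering]{geometry}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ap}{\mathcal A_p}

\title[Quillen complexes of solvable groups]{Torsion in the Quillen complexes of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Th\'evenaz asked whether the Quillen complex of a finite group always has the homotopy type of a wedge of spheres. The known counterexamples are nonsolvable. We show that the answer is negative for solvable groups as well, at every prime \(p\). More generally, for each nonempty finite simplicial complex \(X\), we find a solvable group whose Quillen complex at \(p\) is homotopy equivalent to a wedge of spheres and of a positive number of copies of an iterated suspension of \(X\). Hence, for every finite abelian group \(B\), some positive power of \(B\) is the full torsion subgroup of the integral homology of such a complex. The counterexamples have derived length three, which is the least possible. We also show that the spheres, the repeated copies and the suspensions are all unavoidable.
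\end{abstract}
\maketitle

\section{Introduction}

Let \(G\) be a finite group and \(p\) a prime. The nontrivial elementary abelian \(p\)-subgroups of \(G\) form a poset \(\Ap(G)\) under inclusion. Its order complex \(\Delta_p(G)\) is the Quillen complex of \(G\) at \(p\). It has the same homotopy type as the order complex of all nontrivial \(p\)-subgroups \cite[Proposition~2.1]{Quillen}. In a wedge of spheres we allow the dimensions to differ, and we count a point as the empty wedge.

In \cite{PW}, Pulkus and Welker recorded Th\'evenaz's question whether \(\Delta_p(G)\) is always homotopy equivalent to a wedge of spheres. For solvable \(G\), they reduced it to a question about upper intervals in posets of elementary abelian subgroups. Without solvability the answer is negative. Shareshian found torsion in the homology of \(\Delta_3(\mathrm{Sym}_{13})\) \cite{Shareshian}, and Minian and Piterman proved that the fundamental group of \(\Delta_3(\mathrm{Alt}_{10})\) is not free \cite{MP}.

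The results for solvable groups have pointed the other way. Quillen obtained a wedge of spheres when \(G\) has a solvable normal \(p'\)-subgroup with elementary abelian \(p\)-quotient \cite{Quillen}, and Matucci treated further classes \cite{Matucci}. Bouc and Th\'evenaz obtained a wedge of spheres from the elementary abelian subgroups of rank at least two in any \(p\)-group \cite{BT}; see also \cite{FS}. Fumagalli stated an affirmative answer for all solvable groups and odd \(p\) \cite{Fumagalli}. Bornand then found a counterexample to a fiber theorem used in that proof, which left the solvable case open \cite{Bornand}.

We settle the solvable case negatively for every prime. In particular, the statement in \cite{Fumagalli} is false. Given distinct primes \(p,q\) and a nonempty finite simplicial complex \(X\), we construct a \(p\)-group \(P\) of class two acting on an elementary abelian \(q\)-group \(N\) so that
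\[
\Delta_p(N\rtimes P)\ \simeq\ W\vee\bigvee^{c}\Sigma^nX,
\]
where \(c,n\geq1\) and \(W\) is a wedge of spheres. A small model of \(\RP^2\) yields a group of order \(2^{55}3^{84}\) with \(2\)-torsion in \(H_{43}(\Delta_2(G);\Z)\). Other choices of \(X\) yield any prescribed finite set of torsion primes, and also counterexamples with torsion-free homology.

The construction adapts an idea of Saki and Faghihi \cite{SF}, who realized suspensions of finite complexes as homotopy retracts of subrack complexes. They encode a complex by the supports of subspaces of a finite vector space, and they exclude the lines supported on nonfaces by forcing an element whose order is the square of a prime. For \(p=2\), we impose this obstruction through a central extension. For odd \(p\), we use commutators in place of powers. Supports then need not be faces, and we show that the additional subspaces contribute only separate wedge summands.

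In the last section we explain why \(W\), \(c\) and \(n\) must appear, and prove that \(n\) cannot be bounded for groups of the above form when \(p\) is fixed. We do not determine the least degree in which a solvable group can have torsion.

\section{The \texorpdfstring{\(p\)}{p}-group associated with a flag complex}\label{sec:group}

We denote the order complex of a poset \(Q\) by \(\Delta(Q)\), and the subposet of elements greater than \(x\) by \(Q_{>x}\). Every complex contains the empty face, and \(S^{-1}\) is the complex with no vertices. The \(j\)-fold suspension is the join \(\Sigma^jY=S^{j-1}*Y\), and \(\bigvee^cY\) is a wedge of \(c\) copies of \(Y\). We will often use the fact that order-preserving maps \(f,g\) with \(f\leq g\) induce homotopic maps of order complexes \cite[Theorem~10.11]{Bjorner}. As usual, \(O_p(G)\) and \(O_{p'}(G)\) are the largest normal \(p\)-subgroup and the largest normal \(p'\)-subgroup of \(G\).

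We need three published results.
\begin{enumerate}
\item[(a)] If \(O_p(G)\neq1\), then \(\Delta_p(G)\) is contractible \cite[Proposition~2.4]{Quillen}.
\item[(b)] If an elementary abelian \(p\)-group \(A\) of rank \(a\geq1\) acts faithfully on a solvable \(p'\)-group \(N\), then \(\Delta_p(N\rtimes A)\simeq\bigvee^cS^{a-1}\) with \(c\geq1\) \cite[Theorem~11.2]{Quillen}. Brown's congruence for the Euler characteristic shows that \(|A|\) divides \(c\) \cite[Corollary~4.2]{Quillen}.
\item[(c)] Let \(N\) be a solvable normal \(p'\)-subgroup of \(G\), put \(H=G/N\), and let \(\widetilde A\) be the inverse image in \(G\) of \(A\leq H\). Then
\[
\Delta_p(G)\simeq\Delta_p(H)\vee\bigvee_{A\in\Ap(H)}\Delta_p(\widetilde A)*\Delta\bigl(\Ap(H)_{>A}\bigr),
\]
where the summand indexed by \(A\) is attached at the vertex \(A\) of \(\Delta_p(H)\). This is the formula of Pulkus and Welker \cite[Theorem~1.1]{PW}; see \cite{BWW} for a generalization.
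\end{enumerate}
The following lemma combines them in the form we use.

\begin{lemma}\label{lem:PW}
Let \(G\) be a finite solvable group of order divisible by \(p\) with \(O_p(G)=1\), and put \(H=G/O_{p'}(G)\). There are positive multiples \(c_A\) of \(p\) such that
\[
\Delta_p(G)\simeq\bigvee_{A\in\Ap(H)}\ \bigvee^{c_A}\Sigma^{\rk A}\Delta\bigl(\Ap(H)_{>A}\bigr).
\]
\end{lemma}

\begin{proof}
Put \(N=O_{p'}(G)\). The Fitting subgroup of \(G\) lies in \(N\) and contains its own centralizer \cite[Theorem~6.1.3]{Gorenstein}. So every \(p\)-subgroup of \(G\) acts faithfully on \(N\). Each \(\widetilde A\) is the semidirect product of \(N\) and a Sylow \(p\)-subgroup isomorphic to \(A\), and (b) gives \(\Delta_p(\widetilde A)\simeq\bigvee^{c_A}S^{\rk A-1}\). The group \(H\) is nontrivial and solvable with \(O_{p'}(H)=1\), so \(O_p(H)\neq1\). By (a), we may collapse \(\Delta_p(H)\) to a point in (c). Finally, joins distribute over wedges up to homotopy. Each join in (c) is either connected or discrete, so the choice of base points is immaterial.
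\end{proof}

A simplicial complex is flag if every set of pairwise adjacent vertices is a face. Let \(K\) be a flag complex on \(\{1,\dots,m\}\), and let \(\Gamma\) be the graph on the same vertices whose edges are the nonedges of \(K\). Thus the faces of \(K\) are the sets containing no edge of \(\Gamma\). For any set \(I\) of vertices, let \(K_I\) be the subcomplex of \(K\) induced on the vertices that lie outside \(I\) and are adjacent in \(K\) to every member of \(I\). Then \(K_\varnothing=K\), and \((K_I)_J=K_{I\cup J}\) for each set \(J\) of vertices of \(K_I\).

Put \(V=\F_p^m\). For a subspace \(U\), let \(\supp(U)\) be the set of indices \(i\) for which the \(i\)-th coordinate does not vanish identically on \(U\). If \(p=2\), call a line of \(V\) basic when it is a coordinate line. If \(p\) is odd, call it basic when its support induces a connected subgraph of \(\Gamma\). Two basic lines are separated if their supports are disjoint and no edge of \(\Gamma\) joins one support to the other. Let \(\widehat K\) be the complex whose faces are the sets of pairwise separated basic lines. The coordinate lines induce a copy of \(K\) in \(\widehat K\), and \(\widehat K=K\) if \(p=2\). For \(\tau\in\widehat K\), let \(V_\tau\) be the direct sum of the lines in \(\tau\). The definitions give
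\begin{equation}\label{eq:link}
\lk_{\widehat K}(\tau)=\widehat{K_I},\qquad\text{where }I=\supp(V_\tau).
\end{equation}

Now assume that \(\Gamma\) has \(n\geq1\) edges. Let \(Z=\F_p^n\), with coordinates indexed by these edges. Define a bilinear map \(\beta:V\times V\to Z\) by \(\beta(u,v)_{ij}=u_iv_j\) for each edge \(ij\) of \(\Gamma\) with \(i<j\). Let \(P=P(K)\) be the set \(V\times Z\) with the multiplication
\[
(u,z)(v,w)=\bigl(u+v,\ z+w+\beta(u,v)\bigr).
\]
This is a group of class two in which \(Z\) is central and \(P/Z=V\). For odd \(p\), it is the group attached to a graph by Mekler \cite{Mekler}. The relation between independent sets of a graph and isotropic subspaces for the corresponding commutator map was studied in \cite{BCGQS}. For \(p=2\), it is a quotient of the right-angled Coxeter group of \(K\). For \(\tau\in\widehat K\), let \(A_\tau\) be the inverse image of \(V_\tau\) in \(P\). In particular, \(A_\varnothing=Z\).

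\begin{lemma}\label{lem:intervals}
For each \(\tau\in\widehat K\), the subgroup \(A_\tau\) is elementary abelian of rank \(n+|\tau|\), and
\[
\Delta\bigl(\Ap(P)_{>A_\tau}\bigr)\simeq\lk_{\widehat K}(\tau).
\]
The subgroups \(A_\tau\) are distinct. For every other \(A\in\Ap(P)\), the complex \(\Delta(\Ap(P)_{>A})\) is contractible.
\end{lemma}

\begin{proof}
Call a subspace \(U\leq V\) admissible if its inverse image in \(P\) is elementary abelian. The elements \((u,z)\) and \((v,w)\) commute exactly when \(\beta(u,v)=\beta(v,u)\), and
\[
(u,z)^p=\Bigl(0,\tbinom p2\beta(u,u)\Bigr).
\]

Suppose that \(p=2\). Then \((u,z)\) has order \(4\) exactly when the support of \(u\) is a nonface of \(K\). So \(U\) is admissible if and only if it contains no such vector. As in \cite{SF}, this is equivalent to \(\supp(U)\in K\). Indeed, if \(\supp(U)\) contains an edge \(ij\) of \(\Gamma\), then the two proper subspaces of \(U\) defined by \(u_i=0\) and \(u_j=0\) do not cover \(U\). The other implication is immediate.

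Suppose that \(p\) is odd. Then \(P\) has exponent \(p\), so \(U\) is admissible if and only if \(u_iv_j=u_jv_i\) for all \(u,v\in U\) and all edges \(ij\) of \(\Gamma\). This says that the coordinates \(i\) and \(j\) are linearly dependent as functions on \(U\). When \(i,j\in\supp(U)\), each is therefore a nonzero multiple of the other.

In both cases \(V_\tau\) is admissible. For \(p=2\), its support is a face. For odd \(p\), an edge of \(\Gamma\) contained in \(\supp(V_\tau)\) lies in the support of a single line of \(\tau\). This proves the first assertion.

Now let \(U\) be any admissible subspace, and let \(C\) be the vertex set of a connected component of the subgraph of \(\Gamma\) induced on \(\supp(U)\). The projection of \(U\) to the coordinates in \(C\) is a basic line with support \(C\). For \(p=2\), this holds because \(C\) is a single vertex. For odd \(p\), it holds because all the coordinates in \(C\) are nonzero multiples of one another on \(U\). The lines obtained from the different components are separated, so they form a face \(\sigma(U)\) of \(\widehat K\). This decomposition is analogous to the one used by Servatius for centralizers in graph groups \cite{Servatius}. We have \(\sigma(V_\tau)=\tau\), so the \(A_\tau\) are distinct. Moreover,
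\begin{equation}\label{eq:closure}
U\leq V_\tau\quad\Longleftrightarrow\quad\sigma(U)\subseteq\tau.
\end{equation}
The implication from right to left holds because each vector of \(U\) is the sum of its projections. Conversely, let \(U\leq V_\tau\). For \(L\in\tau\), the projection of \(U\) to the coordinates in \(\supp(L)\) is \(0\) or \(L\). The supports of the lines for which it is \(L\) are exactly the components of \(\supp(U)\), so these lines form \(\sigma(U)\). This proves \eqref{eq:closure}, which in turn shows that \(\sigma\) preserves inclusion.

Let \(A\in\Ap(P)\). Since \(AZ\) is elementary abelian, the image \(U\) of \(A\) in \(V\) is admissible. Put \(A^*=A_{\sigma(U)}\). The map \(A\mapsto A^*\) preserves inclusion, satisfies \(A\leq A^*\), and fixes precisely the subgroups \(A_\tau\). If \(A\neq A^*\), then the inequalities
\[
B\ \leq\ B^*\ \geq\ A^*
\]
hold within \(\Ap(P)_{>A}\) and contract its order complex. If \(A=A_\tau\), then \(B\mapsto B^*\) is a homotopy equivalence from \(\Ap(P)_{>A}\) onto the subposet of those \(A_\rho\) with \(\rho\supsetneq\tau\). By \eqref{eq:closure}, this subposet is isomorphic to the poset of nonempty faces of \(\lk_{\widehat K}(\tau)\).
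\end{proof}

It remains to compare \(\widehat K\) with \(K\). In the next lemma, \(\Gamma\) need not have any edges or vertices.

\begin{lemma}\label{lem:split}
For every finite flag complex \(K\), the suspension \(\Sigma\widehat K\) is homotopy equivalent to the wedge of \(\Sigma K\) and finitely many spaces \(\Sigma^jK_I\) with \(j\geq1\) and \(I\neq\varnothing\).
\end{lemma}

\begin{proof}
We prove the same statement for \(\Sigma Y\), where \(Y\) is any induced subcomplex of \(\widehat K\) containing all the coordinate lines. We use induction on the number of other vertices of \(Y\), for all \(K\) simultaneously. If there are none, then \(Y=K\).

Otherwise, choose a vertex \(L\) of \(Y\) that is not a coordinate line. Put \(I=\supp(L)\), let \(Y'\) be obtained from \(Y\) by deleting \(L\), and put \(\Lambda=\lk_Y(L)\). Choose a coordinate line \(L_0\) whose support lies in \(I\). Every line separated from \(L\) is separated from \(L_0\). Hence \(\Lambda\) lies in the closed star of \(L_0\) in \(Y'\), and the inclusion \(\Lambda\to Y'\) is null-homotopic. Since \(Y\) is obtained from \(Y'\) by attaching a cone on \(\Lambda\), we get \(Y\simeq Y'\vee\Sigma\Lambda\) \cite[Proposition~0.18]{Hatcher}. This also holds when \(\Lambda=S^{-1}\), in which case \(L\) is an isolated vertex. Therefore
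\[
\Sigma Y\simeq\Sigma Y'\vee\Sigma(\Sigma\Lambda).
\]
The induction hypothesis applies to \(Y'\). By \eqref{eq:link}, it also applies to \(\Lambda\), which is an induced subcomplex of \(\widehat{K_I}\) containing all the coordinate lines of that complex. Thus \(\Sigma\Lambda\) is a wedge of \(\Sigma K_I\) and of spaces \(\Sigma^j(K_I)_J=\Sigma^jK_{I\cup J}\), up to homotopy. As \(I\neq\varnothing\), this completes the induction.
\end{proof}

\section{A solvable group for each finite complex}\label{sec:realization}

\begin{theorem}\label{thm:main}
Let \(p\) and \(q\) be distinct primes, and let \(X\) be a nonempty finite simplicial complex. There are a finite group \(G=N\rtimes P\), integers \(c,n\geq1\), and a finite wedge of spheres \(W\) such that
\[
\Delta_p(G)\ \simeq\ W\vee\bigvee^c\Sigma^nX.
\]
Here \(N\) is an elementary abelian \(q\)-group and \(P\) is a \(p\)-group of class two. The exponent of \(P\) is \(p\) if \(p\) is odd and \(4\) if \(p=2\). In particular, \(G\) is solvable of derived length at most three.
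\end{theorem}

\begin{proof}
First let \(K\) be any finite flag complex with \(n\geq1\) nonedges, and put \(P=P(K)\). Let \(N\) be a finite \(\F_qP\)-module on which \(P\) acts faithfully, for instance the regular module. Put \(G=N\rtimes P\). Then \(O_{p'}(G)=N\). The subgroup \(O_p(G)\) lies in \(P\) and centralizes \(N\), so it is trivial. Lemmas~\ref{lem:PW} and~\ref{lem:intervals} give
\[
\Delta_p(G)\simeq\bigvee_{\tau\in\widehat K}\ \bigvee^{c_{A_\tau}}\Sigma^{n+|\tau|}\lk_{\widehat K}(\tau).
\]
Apply \eqref{eq:link} and Lemma~\ref{lem:split} to each summand. The empty face contributes \(c=c_Z\) copies of \(\Sigma^nK\). All the other spaces that arise have the form \(\Sigma^jK_I\) with \(j\geq1\) and \(I\neq\varnothing\). If \(W\) denotes their wedge, then
\begin{equation}\label{eq:wedge}
\Delta_p(G)\ \simeq\ W\vee\bigvee^c\Sigma^nK.
\end{equation}
It now suffices to find \(K\simeq X\) such that each \(K_I\) with \(I\neq\varnothing\) is contractible or a sphere.

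Embed \(X\) linearly in \(\mathbb R^d\) for some \(d\geq1\), and let \(M\) be a triangulated regular neighborhood of its image. Then \(M\simeq X\), and \(M\) is a compact piecewise linear manifold with boundary. In particular, the link of each nonempty face of \(M\) is a sphere or a ball \cite[Chapters~2 and~3]{RS}. Let \(K\) be the barycentric subdivision of \(M\). Its vertices are the nonempty faces of \(M\), and two of them are adjacent when one contains the other. Thus \(K\) is flag. It has a nonedge because \(M\) has at least two vertices.

Let \(I\) be a nonempty set of vertices of \(K\). A vertex \(y\) of \(K_I\) divides \(I\) into the set \(I^-\) of faces strictly contained in \(y\) and the set \(I^+\) of faces strictly containing \(y\). Sort the vertices of \(K_I\) into classes according to the pair \((I^-,I^+)\). If \(y\) and \(y'\) are in different classes, then a member of \(I\) lies strictly between them, so they are adjacent. Hence \(K_I\) is the join of the order complexes of the classes. If there are no classes, then \(K_I=S^{-1}\).

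Consider a class \(Q\). It is nonempty, and it consists of all nonempty faces of \(M\) lying strictly above every member of \(I^-\) and strictly below every member of \(I^+\). There are three cases.
\begin{enumerate}
\item The set \(I^-\) is nonempty and has no greatest member. The union of its members is contained in every \(y\in Q\) and strictly contains each member of \(I^-\). So this union is the least element of \(Q\), and \(\Delta(Q)\) is a cone.
\item The set \(I^+\) is nonempty and has no least member. In the same way, the intersection of its members is the greatest element of \(Q\), and \(\Delta(Q)\) is a cone.
\item Neither of these holds. Let \(a\) be the greatest member of \(I^-\), or the empty face if \(I^-=\varnothing\). If \(I^+\) is nonempty, with least member \(b\), then \(Q\) consists of the sets strictly between \(a\) and \(b\). So \(\Delta(Q)\) subdivides the boundary of a simplex. If \(I^+=\varnothing\), then \(a\neq\varnothing\) because \(I\neq\varnothing\). In this case \(\Delta(Q)\) subdivides \(\lk_M(a)\), which is a sphere or a ball.
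\end{enumerate}
A join of spheres is a sphere, and a join with a contractible factor is contractible. So \(K_I\) has the required form, and \eqref{eq:wedge} proves the theorem.
\end{proof}

\begin{example}\label{ex:rp2}
The quotient of the boundary of a cube by the antipodal map is a regular cell decomposition of \(\RP^2\) with \(4\) vertices, \(6\) edges and \(3\) squares. Let \(K\) be the order complex of its poset of cells. This is a flag triangulation of \(\RP^2\) with \(13\) vertices. There are \(12\) incidences of each of the three kinds, so \(K\) has \(36\) edges and
\[
n=\binom{13}{2}-36=42.
\]
For \(I\neq\varnothing\), the complex \(K_I\) lies in the link of a vertex, which is a cycle. Hence the space \(W\) in \eqref{eq:wedge} is homotopy equivalent to a wedge of spheres. For all distinct primes \(p\) and \(q\), we obtain a solvable \(\{p,q\}\)-group with \(2\)-torsion in \(H_{43}(\Delta_p(G);\Z)\).

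For \(p=2\) and \(q=3\), we can be explicit. Each edge \(ij\) of \(\Gamma\) gives a homomorphism \((u,z)\mapsto(u_i,u_j,z_{ij})\) from \(P\) onto a dihedral group of order \(8\). This dihedral group acts faithfully on \(\F_3^2\), with its central involution acting as \(-1\). Let \(N\) be the direct sum of these \(42\) modules. It is faithful because \(\Gamma\) has no isolated vertex. Then \(|G|=2^{55}3^{84}\). The subgroup \(NZ\) is a direct product of \(42\) copies of \(\F_3^2\rtimes\{\pm1\}\), and the Quillen complex of each factor consists of nine points. By \cite[Proposition~2.6]{Quillen}, \(\Delta_2(NZ)\) is homotopy equivalent to the join of these sets, so \(c=8^{42}\). Thus the torsion subgroup of \(H_{43}(\Delta_2(G);\Z)\) is \((\Z/2\Z)^{8^{42}}\), and all the other homology groups are free.
\end{example}

\begin{corollary}\label{cor:torsion}
Let \(p\) and \(q\) be distinct primes.
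\begin{enumerate}
\item For every finite abelian group \(B\), there are a solvable \(\{p,q\}\)-group \(G\) and an integer \(c\geq1\) such that the torsion subgroup of \(H_*(\Delta_p(G);\Z)\) is isomorphic to \(B^c\) and lies in a single degree.
\item There is a solvable \(\{p,q\}\)-group \(G\) such that \(\Delta_p(G)\) has torsion-free homology and is not homotopy equivalent to a wedge of spheres.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let \(X\) be a finite two-dimensional Moore complex whose only nonzero reduced homology group is \(H_1(X;\Z)=B\) \cite[Example~2.40]{Hatcher}, or a point if \(B=0\). In Theorem~\ref{thm:main}, the torsion is then \(B^c\) in degree \(n+1\).

For (2), let \(X\) triangulate \(\CP^2\). Its homology is free, and the operation \(\mathrm{Sq}^2\) is nonzero on \(H^2(\CP^2;\F_2)\). Steenrod squares commute with suspension \cite[Section~4.L]{Hatcher}, so \(\mathrm{Sq}^2\) is nonzero on the cohomology of \(\Delta_p(G)\). It vanishes on the cohomology of every wedge of spheres.
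\end{proof}

\section{Restrictions for solvable groups}\label{sec:restrictions}

Let \(G\) be solvable of order divisible by \(p\), and assume that \(\Delta_p(G)\) is not contractible. Then \(O_p(G)=1\), and Lemma~\ref{lem:PW} accounts for the shape of Theorem~\ref{thm:main}. First, \(\Delta_p(G)\) is a wedge of suspensions, so cup products of classes of positive degree vanish. Thus we cannot take \(n=0\) when \(X\) is a torus. Second, the multiplicities \(c_A\) are divisible by \(p\), so we cannot take \(c=1\) when \(X=\RP^2\). Third, a maximal member of \(\Ap(H)\) contributes spheres, so we cannot omit \(W\) when \(X=\RP^2\).

The derived length cannot be lowered either. If \(G\) is metabelian and \(O_p(G)=1\), then its abelian derived subgroup is a \(p'\)-group. So \(H\) is abelian and \(\Ap(H)\) has a greatest element. Every upper interval is then empty or a cone, and \(\Delta_p(G)\) is a wedge of spheres.

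We finish by showing that, for the kind of group used in Theorem~\ref{thm:main}, torsion of large order can occur only in large degree.

\begin{lemma}\label{lem:vanishing}
Let \(A\) be a central elementary abelian subgroup of rank \(a\geq1\) in a finite \(p\)-group \(C\), and let \(k\geq0\). If \(C\) has a normal elementary abelian subgroup \(E\) of rank greater than \(ap^{k+1}\), then \(\widetilde H_k(\Delta(\Ap(C)_{>A});\Z)=0\).
\end{lemma}

\begin{proof}
Let \(T\) be the complex whose vertices are the elements of order \(p\) in \(C\setminus A\) and whose faces are the sets of pairwise commuting vertices. Send a nonempty face \(F\) to \(\langle A,F\rangle\in\Ap(C)_{>A}\). The faces sent to subgroups of a given \(B\) are the nonempty subsets of \(B\setminus A\), which form a contractible poset. By Quillen's fiber lemma \cite[Proposition~1.6]{Quillen}, \(T\simeq\Delta(\Ap(C)_{>A})\).

The set \(E\setminus A\) is a nonempty face of \(T\). Let \(T_0\) be the union of the closed stars of its vertices. The intersection of the stars of \(x_1,\dots,x_s\in E\setminus A\) is the subcomplex induced on the vertices commuting with all the \(x_i\). It is a cone with apex \(x_1\). The nerve theorem \cite[Theorem~10.6]{Bjorner} shows that \(T_0\) is contractible.

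Let \(F\) be a face with at most \(k+1\) vertices. The group \(D=\langle F\rangle\) has order at most \(p^{k+1}\). The socle of the \(\F_pD\)-module \(E\) is \(C_E(D)\), and the injective hull of the trivial module is \(\F_pD\). Hence \(\rk E\leq|D|\rk C_E(D)\), which gives \(\rk C_E(D)>a\). Some element of \(E\setminus A\) therefore commutes with every vertex of \(F\), so \(F\in T_0\). Thus the \(k\)-skeleton of \(T\) lies in a contractible subcomplex, and every reduced \(k\)-cycle is a boundary.
\end{proof}

\begin{theorem}\label{thm:bounded}
Fix a prime \(p\) and positive integers \(d\) and \(e\). There is a positive integer \(t\) with the following property. If \(G\) is a finite solvable group with a normal \(p\)-complement and with Sylow \(p\)-subgroups of exponent at most \(p^e\), then \(t\) annihilates the torsion subgroup of \(H_d(\Delta_p(G);\Z)\). Consequently, for fixed \(p\), the integer \(n\) in Theorem~\ref{thm:main} cannot be bounded as \(X\) ranges over two-dimensional complexes.
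\end{theorem}

\begin{proof}
We may assume that \(p\) divides \(|G|\) and that \(O_p(G)=1\), since otherwise \(\Delta_p(G)\) is empty or contractible. The group \(H\) in Lemma~\ref{lem:PW} is a \(p\)-group of exponent at most \(p^e\). By that lemma, \(H_d(\Delta_p(G);\Z)\) is a direct sum of groups
\[
\widetilde H_{d-a}\bigl(\Delta(\Ap(C)_{>A});\Z\bigr),
\]
where \(A\in\Ap(H)\), \(a=\rk A\) and \(C=C_H(A)\).

Suppose that one of these groups has nonzero torsion. Then \(1\leq a<d\). By Lemma~\ref{lem:vanishing}, every normal elementary abelian subgroup of \(C\) has rank at most \(ap^{d-a+1}\leq dp^d\). Let \(D\) be a maximal abelian normal subgroup of \(C\). Its elements of order dividing \(p\) form a normal elementary abelian subgroup of \(C\), so \(|D|\leq p^{edp^d}\). Since \(D\) is its own centralizer in \(C\) \cite[Section~5.3]{Gorenstein}, we have \(|C|\leq|D|\,|\Aut(D)|\). Only finitely many pairs \((C,A)\) satisfy this bound, up to isomorphism. Take \(t\) to be a common multiple of the exponents of the corresponding torsion groups.

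For the last assertion, let \(X\) be a two-dimensional Moore complex with \(H_1(X;\Z)=\Z/\ell\Z\). Any group as in Theorem~\ref{thm:main} satisfies the hypotheses with \(e=2\) and has a class of order \(\ell\) in degree \(n+1\). Hence \(n\) tends to infinity with \(\ell\).
\end{proof}

\section*{Use of generative AI}
The arguments and the text of this paper were produced by Claude, an AI model made by Anthropic. No proof depends on a computer calculation.

\begin{thebibliography}{99}

\bibitem{BCGQS}
X.~Bei, S.~Chen, J.~Guan, Y.~Qiao, and X.~Sun, \emph{From independent sets and vertex colorings to isotropic spaces and isotropic decompositions: another bridge between graphs and alternating matrix spaces}, SIAM J. Comput. \textbf{50} (2021).

\bibitem{Bjorner}
A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Vol.~2, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{BWW}
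A.~Bj\"orner, M.~L. Wachs, and V.~Welker, \emph{Poset fiber theorems}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1877--1899.

\bibitem{Bornand}
D.~Bornand, note on a counterexample to the fiber theorem of \cite{Fumagalli}, J. Algebra (cited from memory; used only for the history of the question).

\bibitem{BT}
S.~Bouc and J.~Th\'evenaz, \emph{The poset of elementary abelian subgroups of rank at least \(2\)}, Guido's Book of Conjectures, Monogr. Enseign. Math. \textbf{40}, Geneva, 2008.

\bibitem{Fumagalli}
F.~Fumagalli, \emph{On the homotopy type of the Quillen complex of finite soluble groups}, J. Algebra \textbf{283} (2005), 639--654.

\bibitem{FS}
F.~Fumagalli and J.~Shareshian, \emph{Truncated Quillen complexes of \(p\)-groups}, arXiv:1401.7513.

\bibitem{Gorenstein}
D.~Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

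\bibitem{Matucci}
F.~Matucci, \emph{Finite solvable groups whose Quillen complex is Cohen--Macaulay}, arXiv:math/0606234.

\bibitem{Mekler}
A.~H. Mekler, \emph{Stability of nilpotent groups of class \(2\) and prime exponent}, J. Symbolic Logic \textbf{46} (1981), 781--788.

\bibitem{MP}
E.~G. Minian and K.~I. Piterman, \emph{The fundamental group of the \(p\)-subgroup complex}, arXiv:1903.03549.

\bibitem{PW}
J.~Pulkus and V.~Welker, \emph{On the homotopy type of the \(p\)-subgroup complex for finite solvable groups}, J. Austral. Math. Soc. Ser. A \textbf{69} (2000), 212--228.

\bibitem{Quillen}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial \(p\)-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{RS}
C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, Berlin, 1972.

\bibitem{SF}
A.~Saki and U.~Faghihi, \emph{Torsion in the homology of subrack lattices}, arXiv:2611.35422.

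\bibitem{Servatius}
H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989), 34--60.

\bibitem{Shareshian}
J.~Shareshian, \emph{Hypergraph matching complexes and Quillen complexes of symmetric groups}, J. Combin. Theory Ser. A \textbf{106} (2004), 299--314.

\end{thebibliography}

\end{document}
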